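\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak A}
\newcommand{\C}{\mathfrak C}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bs}{\setminus}
\newcommand{\res}{{\restriction}}
\newcommand{\cont}{2^{\aleph_0}}

\title{Counting bi-embeddability classes in an age}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

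\begin{abstract}
We show that if an age in a finite relational language is not monadically NIP, then embeddability between the countable structures of that age is a complete analytic quasi-order. We also show that an age with countably many bi-embeddability classes is monadically stable. For the age of an $\omega$-categorical structure these results are sharp: there are $1$, $\aleph_0$, $\aleph_1$, or $\cont$ classes, and the three dividing lines are cellularity, monadic stability, and monadic NIP.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be the age of a countably infinite structure in a finite relational language, and let $\Mod(\A)$ consist of the countable structures whose age is exactly $\A$. Bi-embeddability partitions $\Mod(\A)$, and one may ask about the size of the classes or about their number. Braunfeld and Laskowski \cite{sib} treated the first question, proving that some class contains $\cont$ isomorphism types precisely when $\A$ is not cellular. This paper concerns the number of classes, which we denote by $b(\A)$.

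The two extremes of this question are well known. For linear orders, Laver's proof of Fra\"iss\'e's conjecture \cite{Lav} shows that embeddability is a better-quasi-order (bqo), and there are $\aleph_1$ classes. For graphs, Louveau and Rosendal \cite{LR} showed that embeddability is a \emph{complete analytic quasi-order}, meaning that every analytic quasi-order on a Polish space Borel reduces to it. Pouzet, Sauer, and Thomass\'e conjectured that $b(\A)$ is always $1$, $\aleph_0$, $\aleph_1$, or $\cont$, with the value $1$ occurring just for cellular ages (see \cite{LPSW}). The last section of \cite{sib} proposes the following.

\begin{problem}
Determine which ages take which of these four values.
\end{problem}

Our first theorem applies to every age. It extends the Louveau--Rosendal theorem from the class of graphs to every age that fails to be monadically NIP.

\begin{theorem}[Theorems \ref{thm:complete} and \ref{thm:lower}]\label{thm:A}
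Let $\A$ be an age in a finite relational language.
\begin{enumerate}
\item If $\A$ is not monadically NIP, then embeddability on $\Mod(\A)$ is a complete analytic quasi-order. In particular, $b(\A)=\cont$.
\item If $\A$ is not monadically stable, then $b(\A)\ge\aleph_1$.
\end{enumerate}
\end{theorem}

Our second theorem solves the problem for the ages of $\omega$-categorical structures, which include all structures homogeneous in a finite relational language.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $M$ be a countably infinite $\omega$-categorical structure in a finite relational language, with age $\A$. Then one of the following holds.
\begin{enumerate}
\item $M$ is cellular, and $b(\A)=1$.
\item $M$ is monadically stable but not cellular, and $b(\A)=\aleph_0$.
\item $M$ is monadically NIP but not monadically stable, and $b(\A)=\aleph_1$.
\item $M$ is not monadically NIP, and $b(\A)=\cont$.
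\end{enumerate}
In the first three cases embeddability on $\Mod(\A)$ is a bqo, and in the last it is a complete analytic quasi-order.
\end{theorem}

So for these ages there is nothing between the behavior found by Laver and that found by Louveau and Rosendal. The final sentence of the theorem separates (3) from (4) even under the continuum hypothesis. The equivalence does not extend to all ages. The age of all forests is monadically stable, and adding a copy of each finite tree to the trees of \cite{LR} shows that its embeddability relation is complete analytic. We do not classify the monadically NIP ages outside the $\omega$-categorical setting.

We mention the closest earlier work. The isomorphism types in $\Mod(\A)$ were counted in \cite{MPW}. Laver's theorem was extended to trees by Corominas \cite{Cor}, to series-parallel orders by Thomass\'e \cite{Tho}, and to further classes of partial orders by McKay \cite{McK}. For finite graphs, Dumas and Lopez \cite{DL} and Duron, M\"ahlmann, and Toru\'nczyk \cite{DMT} recently connected labelled well-quasi-ordering with clique-width and monadic NIP. Our \S\ref{sec:cuts} runs in the opposite direction, from monadic NIP to tree decompositions, as is suggested by Conjecture 1 of \cite{char}.

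\subsection{Proof sketch}
The main difficulty in Theorem \ref{thm:A} is that our structures must realize the whole age, and the points added for this purpose could absorb whatever we try to encode. Three examples show what should happen.

\begin{enumerate}
\item Let $\A$ be the age of all graphs, and let $P$ be the disjoint union of all finite graphs. If $S$ and $S'$ are infinite connected graphs, an embedding of $S\sqcup P$ into $S'\sqcup P$ must send $S$ into $S'$.
\item Let $\A$ be the age of linear orders. The countable ordinals give $\aleph_1$ classes, because $\Q$ embeds in none of them.
\item Let $\A$ be the age of all equivalence relations. A structure in $\Mod(\A)$ is determined up to bi-embeddability by its number of infinite classes.
\end{enumerate}

In \S\ref{sec:comp} we construct a substitute for the graph $P$ in an arbitrary age. As in \cite{sib}, the structures we compare are obtained by shrinking an indiscernible array. In \S\ref{sec:unst} the array is a sequence, and we generalize the second example. In \S\ref{sec:grid} it is a grid, inside which we draw trees whose branches grow so thick that an embedding can be decoded without the help of colors. The upper bounds rest on a tree decomposition found in \S\ref{sec:cuts}. They are completed in \S\ref{sec:cat}, which also generalizes the third example.

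\section{Conventions and background}

\noindent\textbf{The language is finite and relational, and $r\ge2$ bounds its arities. $\A$ is the age of a countably infinite structure, and $\C$ is a monster model with age $\A$.}

\medskip

\noindent\textbf{Except in \S\ref{sub:ind} and Fact \ref{f:dp}, types are quantifier-free. We write $\bar a\equiv_B\bar b$ if $\bar a$ and $\bar b$ have the same quantifier-free type over $B$.}

\medskip

We regard $\Mod(\A)$ as a Borel set of structures with universe $\omega$. A structure is \emph{monadically NIP} (\emph{monadically stable}) if all of its expansions by unary predicates are NIP (stable). These properties depend only on the age and pass to smaller ages \cite[\S2]{ex}, so we also apply the terms to $\A$. For cellularity see \cite{sib}. Cellular structures are $\omega$-categorical and monadically stable, and their substructures are cellular. If $M$ is $\omega$-categorical, then every countable structure whose age is contained in that of $M$ embeds in $M$.

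\begin{fact}[{\cite[Theorem 1.2 and \S3]{ex}}]\label{f:ex}\leavevmode
\begin{enumerate}
\item Suppose $\A$ is not monadically NIP. Then in some structure whose age is contained in $\A$ there are an existential formula $\phi(\bar x,\bar y,z)$ with parameters, tuples $(\bar d_s:s\in\Q)$, and single elements $(c_{st}:s<t)$ such that $\phi(\bar d_s,\bar d_t,c_{st})$ holds, $\phi(\bar d_{s'},\bar d_t,c_{st})$ fails for $s'<s$, and $\phi(\bar d_s,\bar d_{t'},c_{st})$ fails for $t'>t$.
\item If $\A$ is monadically NIP but not monadically stable, then an atomic formula has the order property in $\C$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 1.1, as corrected]{char}}]\label{f:dp}
The following hold in a monadically NIP theory, for first-order indiscernibility.
\begin{enumerate}
\item \textup{(Dp-minimality)} Given two mutually indiscernible sequences and an element $a$, one of the sequences is indiscernible over $a$.
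\item \textup{(Triviality)} An indiscernible sequence without endpoints that is indiscernible over each element of $B$ is indiscernible over $B$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S2]{LR}}]\label{f:LR}
Let $\sqsubseteq$ be an analytic quasi-order on $2^\omega$. There is a tree $\mathcal S$ on $2\times2\times\omega$ such that:
\begin{enumerate}
\item $x\sqsubseteq y$ if and only if $(x,y,\alpha)$ is a branch of $\mathcal S$ for some $\alpha\in\omega^\omega$;
\item $(u,u,s)\in\mathcal S$ whenever $|u|=|s|$;
\item if $(u,u',s),(u',u'',t)\in\mathcal S$, then $(u,u'',s+t)\in\mathcal S$, where the sum is pointwise.
\end{enumerate}
\end{fact}

\begin{definition}
A tuple is \emph{short} if its length is between $1$ and $r$. A \emph{cut} of a structure $V$ is a subset $U$, and its \emph{sides} are $U$ and $V\bs U$. Let $\iota(U)$ be the number of $\equiv_{V\bs U}$-classes of short tuples from $U$. A set $L\subseteq U$ \emph{represents} $U$ if each of these classes contains a tuple from $L$. The \emph{rank} of $U$ is $\rho(U)=\iota(U)+\iota(V\bs U)$, except that $\rho(\emptyset)=\rho(V)=0$.
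\end{definition}

We use the following observations freely. If $L$ represents $U$, then tuples from $V\bs U$ that are equivalent over $L$ are equivalent over $U$. When $\iota(U)$ is finite, $U$ is represented by a set of size at most $r\iota(U)$, so $\rho(U)$ is bounded in terms of $\iota(U)$. Rank does not increase when a cut is restricted to a substructure. Finally, if the part of a tuple lying on one side is replaced by a tuple equivalent over the other side, then the type of the whole tuple over that other side is unchanged.

\section{Complements of arrays}\label{sec:comp}

\begin{definition}
An \emph{array} is a set $G\subseteq\C$ enumerated without repetition as
\[\{g^p_i:p\in\Sigma_1,\ i\in\Q\}\cup\{g^p_j:p\in\Sigma_2,\ j\in\Q\}\cup\{g^p_{ij}:p\in\Sigma_3,\ i,j\in\Q\},\]
where the $\Sigma_k$ are disjoint finite sets of \emph{sorts}, possibly empty. We call $i$ a \emph{row index} and $j$ a \emph{column index}, and we speak of row, column, and cell elements. The group $\Aut(\Q,<)^2$ acts on $G$ through the indices. Tuples in the same orbit are \emph{similar}.

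Let $G[I,J]$ be the set of elements whose row index, if any, is in $I$ and whose column index, if any, is in $J$. It is an \emph{$n$-block} if $|I|=|J|=n$.

A \emph{complement} of $G$ is a countable $Y\subseteq\C$ such that similar tuples have the same type over $Y$, and $G\cup Y$ has age $\A$.
\end{definition}

A complement $Y$ is disjoint from $G$. If $S\subseteq G$ contains $n$-blocks for all $n$, then $S\cup Y$ has age $\A$.

We need Pouzet's notion of the kernel (see \cite{Pou}). For $B\in\A$, let $K_B$ be the intersection of all copies of $B$ in $\C$, and let $K=\bigcup_BK_B$.

\begin{lemma}\label{l:ker}
If $Z\subseteq\C$ has age $\A$, then $K\subseteq Z$, and $Z\bs F$ has age $\A$ for every finite $F$ disjoint from $K$. Every complement of an array contains $K$.
\end{lemma}
\begin{proof}
Clearly $K\subseteq Z$. Finitely many copies of $B$ have intersection $K_B$, and their union embeds in $Z$. This gives copies of $B$ in $Z$ whose intersection has size $|K_B|$, and hence equals $K_B$. So any one point outside $K$ can be deleted from $Z$ without changing the age, and we iterate. If $Y$ is a complement of $G$, then a copy of $B$ in $G\cup Y$ can be moved off any given point of $G$ by changing indices. Thus $K\cap G=\emptyset$, and $K\subseteq Y$.
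\end{proof}

The next proposition gives a complement that is as sparse as the age allows. If two tuples cannot be told apart by some set of full age, then they cannot be told apart by the tail of the complement.

\begin{proposition}\label{p:comp}
Suppose the array $G$ has a complement containing the finite tuple $\bar m$. Then it has a complement $P=\bigcup_nP_n$, where $\bar m\subseteq P_0\subseteq P_1\subseteq\cdots$ are finite, with the following property. If $Z\subseteq G\cup P$ has age $\A$, and $\bar e,\bar e'$ are tuples from $G\cup P_n$ with $\bar e\equiv_Z\bar e'$, then $\bar e\equiv_{P\bs P_n}\bar e'$.
\end{proposition}
\begin{proof}
Enumerate $\A$ as $B_0,B_1,\dots$. We construct complements $Y_n$ and finite sets $F_n\subseteq Y_n$ for $n\ge-1$, and put $P_n=\bigcup_{k<n}F_k$. Let $Y_{-1}$ be the given complement and let $F_{-1}=\bar m$. For any set $Y$, let $E_n(Y)$ be the relation $\equiv_Y$ on finite tuples from $G\cup P_n$.

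For $n\ge 0$, choose a complement $Y_n$ with $E_n(Y_n)\supseteq E_n(Y_{n-1})$ such that $E_n(Y_n)$ is maximal under inclusion. Then choose $F_n\subseteq Y_n$ so that $B_n$ embeds in $G\cup F_n$.

To see that $Y_n$ exists, we check the hypothesis of Zorn's lemma. There are only countably many tuples, so it is enough to consider complements $Y^0,Y^1,\dots$ with $E_n(Y^i)$ increasing. For each $B\in\A$ and each $i$, embed $B$ in $G\cup Y^i$ using only indices from $\{1,\dots,|B|\}$. Along a fixed non-principal ultrafilter, the set of points of $B$ sent into $G$ is constant, as are their images. Introduce variables for the other points of each $B$. Consider the conditions that each $B$ is embedded in this way, and that all pairs in $\bigcup_iE_n(Y^i)$ have the same type over the variables. These conditions are finitely satisfiable. The pairs include all similar pairs, so a realization is a complement that serves as an upper bound.

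\begin{claim}
If $(\bar e,\bar e')\in E_n(Y_n)$, then $\bar e$ and $\bar e'$ have the same type over $W_n=K\cup\bigcup_{k\ge n}F_k$.
\end{claim}
We show by induction on $k\ge n$ that they have the same type over $F_n\cup\dots\cup F_{k-1}\cup Y_k$. Assume this for $k$, and let $\bar f$ enumerate $F_n\cup\dots\cup F_k$. Since $F_k\subseteq Y_k$, the pair $(\bar e\bar f,\bar e'\bar f)$ lies in $E_{k+1}(Y_k)$, and so in $E_{k+1}(Y_{k+1})$. This completes the induction. As $K\subseteq Y_k$ for all $k$, the claim follows.

The case $n=-1$ shows that $P$ is a complement. Now let $Z,\bar e,\bar e'$ be as in the statement, and put $Y=(Z\cap P)\bs(P_n\bs K)$. By Lemma \ref{l:ker}, $G\cup Y$ has age $\A$, so $Y$ is a complement. Since $Y\subseteq W_n$, the claim gives $E_n(Y)\supseteq E_n(Y_n)$, and equality holds by maximality. Since $Y\subseteq Z$, the pair $(\bar e,\bar e')$ lies in $E_n(Y)=E_n(Y_n)$. We finish by the claim, as $P\bs P_n\subseteq W_n$.
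\end{proof}

Call $S\subseteq G$ \emph{spacious} if for each finite $F\subseteq S$ there are open intervals $I,J$, containing no index of an element of $F$, such that $S\cap G[I,J]$ contains $n$-blocks for all $n$.

\begin{lemma}\label{l:pull}
Let $P$ be as in Proposition \ref{p:comp}, let $S\subseteq G$ be spacious, and let $f\colon S\cup P\to G\cup P$ be an embedding. Suppose $f(\bar m)\subseteq G\cup P_n$, and let $U=(S\cup\bar m)\cap f^{-1}(G\cup P_n)$. Then $\bar e\bar m\equiv_{S\bs U}\bar e'\bar m$ for all similar $\bar e,\bar e'$ from $S\cap U$. In particular, the rank of $U$ in $S\cup\bar m$ is bounded by a constant depending only on $G$ and $\bar m$.
\end{lemma}
\begin{proof}
Take $I,J$ for $F=\bar e\bar e'$. The set $Z_0=(S\cap G[I,J])\cup P$ has age $\A$, and $\bar e\bar m\equiv_{Z_0}\bar e'\bar m$. Apply Proposition \ref{p:comp} to $f(Z_0)$, $f(\bar e\bar m)$, and $f(\bar e'\bar m)$, noting that $f(S\bs U)\subseteq P\bs P_n$. The last sentence holds because there are finitely many similarity classes of short tuples.
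\end{proof}

\section{The order property}\label{sec:unst}

\begin{proposition}\label{p:unst}
If a quantifier-free formula has the order property in $\C$, then $b(\A)\ge\aleph_1$.
\end{proposition}
\begin{proof}
Consider the quantifier-free formulas $\phi(\bar x,\bar y,\bar w)$ such that for each $n$ there are $\bar m$ and $\bar a_i,\bar b_i$ $(i<n)$ in $\C$ with $\phi(\bar a_i,\bar b_j,\bar m)$ holding exactly when $i<j$. Choose one with $|\bar x|+|\bar y|$ least. By Ramsey's theorem and compactness, we may take such a sequence $\bar d_i=\bar a_i\bar b_i$ indexed by $\Q$ and indiscernible over $X\cup\bar m$, where $X$ is countable with age $\A$. By minimality no coordinate is constant. So the entries form an array $G$ with row elements only, and $X\cup\bar m$ is a complement. Let $P$ be given by Proposition \ref{p:comp}. For $I\subseteq\Q$ let $N_I=P\cup G[I,\Q]$. This has age $\A$ when $I$ is infinite, and an order embedding of $I$ into $I'$ induces an embedding of $N_I$ into $N_{I'}$.

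Suppose $b(\A)$ is countable. Then there is a well-ordered $A\subseteq\Q$ such that $N_I$ embeds in $N_A$ for well-ordered sets $I$ of unbounded order type. The family of all $I$ such that $N_I$ embeds in $N_A$ is analytic. By the boundedness theorem, an analytic family of scattered orders has bounded Hausdorff rank (see \cite[\S\S34--35]{Kec}). So the family has a non-scattered member, and there is an embedding $f\colon G\cup P\to N_A$. We identify $A$ with an ordinal.

A finite union of scattered sets is scattered. Hence there is a non-scattered $D\subseteq\Q$ such that each coordinate of $f(\bar d_s)$ either lies in $P$ for all $s\in D$, or lies in one fixed sort of $G$ for all $s\in D$.

\begin{claim}
Every coordinate is of the first kind.
\end{claim}
Suppose not. For each coordinate $p$ of the second kind, let $i_p(s)\in A$ be the index of that coordinate of $f(\bar d_s)$. The function $i_p$ is injective. Taking each $p$ in turn, let $\lambda_p$ be the least ordinal such that $\{s\in D:i_p(s)<\lambda_p\}$ is non-scattered, and replace $D$ by this set. Each $\lambda_p$ is a limit ordinal. Shrink $D$ further, so that it has order type $\Q$ and the order type of $(i_p(s))_p$ over the $\lambda_p$ and the indices occurring in $f(\bar m)$ is constant.

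Fix $s_1<\dots<s_n$ in $D$. For all $t\in D$ outside a scattered set, we have $i_p(t)>i_q(s_k)$ whenever $i_q(s_k)<\lambda_p$. For the remaining $p,q,k$, we have $i_p(t)<\lambda_p\le i_q(s_k)$. Choose such $t_1,\dots,t_n$ with $s_1<t_1<s_2<\dots<t_n$. Then the parts in $G$ of the tuples $f(\bar a_{s_k}\bar b_{t_l}\bar m)$ are all similar. So we may replace each of these parts by the one for $k=l=1$ without changing the truth value of $\phi$. This turns the coordinates of the second kind into parameters. As $n$ was arbitrary, we contradict minimality, and the claim is proved.

Now take $s<t$ in $D$ with infinitely many points of $D$ between them, and take $n$ with $f(\bar d_s\bar d_t\bar m)\subseteq G\cup P_n$. Since $P_n$ is finite, some $u\in D$ between $s$ and $t$ has $f(\bar d_u)\subseteq P\bs P_n$. Lemma \ref{l:pull}, with $S=G$, gives $\bar a_s\bar m\equiv_{\bar b_u}\bar a_t\bar m$. But $\phi(\bar a_s,\bar b_u,\bar m)$ holds and $\phi(\bar a_t,\bar b_u,\bar m)$ fails.
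\end{proof}

\section{Ages that are not monadically NIP}\label{sec:grid}

\noindent\textbf{Throughout this section, $\A$ is not monadically NIP.}

\subsection{A highly connected grid}

\begin{definition}
An existential formula $\phi(\bar x,\bar y,z,\bar w)$ is a \emph{grid formula} if for each $n$ there are $V\in\A$ and $\bar m,\bar a_i,\bar b_j,c_{ij}$ $(i,j<n)$ from $V$ such that, in $V$,
\begin{equation}\label{e:grid}
\begin{gathered}
\phi(\bar a_i,\bar b_j,c_{ij},\bar m)\text{ holds},\\
\phi(\bar a_k,\bar b_j,c_{ij},\bar m)\text{ fails for }k<i,\qquad
\phi(\bar a_i,\bar b_l,c_{ij},\bar m)\text{ fails for }l<j.
\end{gathered}
\end{equation}
\end{definition}

A grid formula exists by Fact \ref{f:ex}(1): put $\bar a_i=\bar d_i$ and $\bar b_j=\bar d_{2n-j}$, and keep finitely many witnesses. Fix one with $|\bar x|+|\bar y|$ least. Both $\bar x$ and $\bar y$ are non-empty.

Adjoin to each $c_{ij}$ witnesses for the positive instance of $\phi$. That \eqref{e:grid} holds in the substructure on all the entries is then a set of quantifier-free conditions, and these are inherited by subgrids. By the product Ramsey theorem and compactness, we obtain such a configuration in $\C$, with $i,j\in\Q$, whose type over $X\cup\bar m$ is invariant under $\Aut(\Q,<)^2$. Here $X$ is a countable set with age $\A$.

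By invariance, each coordinate depends on both indices, on just one, or on neither, and two entries can be equal only if they depend on the same indices. Delete repetitions and add the constant entries to $\bar m$. The remaining entries form an array $G$ with complement $X\cup\bar m$, and \eqref{e:grid} holds in every structure $G[I,J]\cup\bar m$ for indices from $I$ and $J$. By minimality, $\bar a_i$ consists of row elements and $\bar b_j$ of column elements. Let $a_i$ and $b_j$ be their first coordinates.

\begin{lemma}\label{l:conn}
For each $c$ there is $h(c)$ with the following property. If $I,J$ are finite with $|I|,|J|\ge2h(c)$, and $U$ is a cut of $G[I,J]\cup\bar m$ of rank at most $c$, then one side contains all but fewer than $h(c)$ of the $a_i$ and all but fewer than $h(c)$ of the $b_j$.
\end{lemma}
\begin{proof}
It suffices to find $h$ such that we never have $h$ of the $a_i$ on one side and $h$ of the $b_j$ on the other. Indeed, some side contains $h$ of the $a_i$. It then misses fewer than $h$ of the $b_j$, so it contains $h$ of the $b_j$, and so it misses fewer than $h$ of the $a_i$.

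Suppose there is no such $h$. Let $V=G[I,J]\cup\bar m$, and let $q$ be the number of quantified variables in $\phi$. Call two tuples from one side \emph{interchangeable} if their extensions by at most $q$ elements of that side realize the same types over the other side. Interchangeable tuples may be substituted for each other in $\phi$, evaluated in $V$, when the remaining arguments come from the other side. For each length, the number of classes is bounded in terms of $c$.

By the bipartite Ramsey theorem, for every $n$ we find $V$, a cut $U$ of rank at most $c$, and $n$-element sets $I'\subseteq I$ and $J'\subseteq J$ such that, for $i\in I'$ and $j\in J'$:
\begin{itemize}
\item the side containing each coordinate of $\bar a_i\bar b_jc_{ij}$ does not depend on $i,j$;
\item $a_i$ and $b_j$ lie on opposite sides, and $c_{ij}\in U$ (after possibly exchanging the sides);
\item the parts of the tuples $\bar a_i\bar b_j\bar m$ outside $U$ are all interchangeable.
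\end{itemize}
In each instance of \eqref{e:grid} with indices from $I'$ and $J'$, we may therefore replace the coordinates outside $U$ by those of one fixed $\bar a_{i_0}\bar b_{j_0}\bar m$. This turns at least one variable of $\bar x\bar y$ into a parameter. The same set of variables occurs for infinitely many $n$, contradicting minimality.
\end{proof}

We take $h$ non-decreasing. Fix $P=\bigcup P_n$ as in Proposition \ref{p:comp}.

\subsection{Trees in the grid}

Let $\T=(2\times\omega)^{<\omega}$, with nodes written as pairs $(u,s)$. The \emph{depth} of a node is its length. Order $2\times\omega$ lexicographically, and let $\prec$ be the resulting lexicographic order on $\T$, in which each node precedes its extensions. Suppose each node $v$ has a positive integer \emph{weight} $w(v)$, to be specified below. Choose sets $I_v\subseteq\Q$ of size $w(v)$, with $I_v<I_{v'}$ whenever $v\prec v'$. We use $I_v$ as row indices if $v$ has even depth, and as column indices otherwise.

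Let $B_v$ consist of the row or column elements indexed by $I_v$, together with the cell elements having one index in $I_v$ and the other in $I_{v^-}$, where $v^-$ is the parent of $v$. The root gets no cell elements. The sets $B_v$ are pairwise disjoint. Put
\[B^v=\bigcup_{v'\supseteq v}B_{v'},\qquad N^*=P\cup\bigcup_{v\in\T}B_v.\]
Let $D_v\subseteq B_v$ be $\{a_i:i\in I_v\}$ or $\{b_j:j\in I_v\}$, according to the parity of the depth. Fix a non-decreasing $\beta$ such that $|B_v|\le\beta(t)$ whenever $v$ and its parent have weight at most $t$.

\begin{lemma}\label{l:ranks}
There are a constant $c_0$ and a non-decreasing function $c(t)$, independent of the weights, such that the following hold.
\begin{enumerate}
\item If $w(v)\le t$ and $C$ is a convex set of children of $v$, then $\bigcup_{v'\in C}B^{v'}$ has rank at most $c(t)$ in $N^*$.
\item If $Z\subseteq N^*$ is disjoint from $B_v$, then $Z\cap B^v$ has rank at most $c_0$ in $Z$.
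\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $J$ be the union of the sets $I_{v''}$ for $v''$ extending a member of $C$. Then $J$ is convex among the indices in use, and $I_v<J$. The elements of the cut have their indices in $I_v\cup J$, while the other elements of $N^*$ have no index in $J$. So the type of a tuple from the cut over the other side is determined by its sorts and the order type of its indices over $I_v$. The proof of (2) is the same, except that all indices of elements of $Z\cap B^v$ lie in the convex set $\bigcup_{v''\supseteq v}I_{v''}$.
\end{proof}

Increase $c_0$ so that it also bounds the rank in Lemma \ref{l:pull}, and let $H(t)=4h(c(t))+2\beta(t)$. We now choose the weights. Enumerate $2^{<\omega}$ as $u_0,u_1,\dots$ with $|u_m|\le m$. Let $d_0=0$ and $g_0=2h(c_0)$, and define
\begin{align*}
t_m&=\max(g_{m-1},\,g_0+m),\qquad g_m=t_m+H(t_m)&&(m\ge1),\\
d_{m+1}&=d_m+|\bar m|+(d_m+2)\beta(g_m)+1&&(m\ge0).
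\end{align*}
For $d_m\le|u|<d_{m+1}$, put
\[w(u,s)=\begin{cases}g_m&\text{if }|u|\le d_m+1\text{ and }u_m\subseteq u,\\ g_0+m&\text{otherwise.}\end{cases}\]
All weights are at least $2h(c_0)$, and they tend to infinity along each branch. For a subtree $T\subseteq\T$, let $N_T=P\cup\bigcup_{v\in T}B_v$. If $T$ has a branch, then $N_T$ has age $\A$.

\begin{proposition}\label{p:decode}
Suppose $N_T$ embeds in $N_{T'}$, and $(x,\alpha)$ is a branch of $T$. Then $(x,\alpha')$ is a branch of $T'$ for some $\alpha'$.
\end{proposition}
\begin{proof}
Let $f$ be the embedding. Put $v_n=(x\res n,\alpha\res n)$ and $D_n=D_{v_n}$. Say that $D_n$ is \emph{mostly in} $U$ if more than half of $f(D_n)$ lies in $U$. For $k<l\le\infty$, let $S_{k,l}$ be the union of $\bar m$ and the sets $B_{v_n}$ with $k\le n\le l$. Applying Lemma \ref{l:conn} to consecutive nodes gives the following.

\begin{itemize}
\item[$(\dagger)$] Suppose a cut of $f(S_{k,l})$ has rank at most $c$, and $w(v_n)\ge2h(c)$ for $k\le n\le l$. Then there is one side that contains all but fewer than $h(c)$ points of $f(D_n)$, for each such $n$.
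\end{itemize}

The set $\bigcup_nB_{v_n}$ is spacious. Choose $p$ with $f(\bar m\cup D_0)\subseteq G\cup P_p$. By Lemma \ref{l:pull} and $(\dagger)$, every $D_n$ is mostly in $G\cup P_p$. As $P_p$ is finite, $D_n$ is mostly in $B^v$ for all large $n$, where $v$ is the root.

\begin{claim}
Suppose $v$ and its parent have weight at most $t$, while $w(v_n),w(v_{n+1})\ge H(t)$. If $D_n$ is mostly in $B^v$, then it is mostly in $B^{v'}$ for some child $v'$ of $v$.
\end{claim}
Let $h=h(c(t))$. By $(\dagger)$, each cut from Lemma \ref{l:ranks}(1) that contains $h$ points of $f(D_n)$ contains all but fewer than $h$ of them. The set $B^v\bs B_v$ contains at least $H(t)/2-\beta(t)\ge h$ of these points. Let $v'$ be the first child such that the sets $B^{v''}$, for children $v''\preceq v'$, together contain at least $h$ of them. Then $B^{v'}$ contains all but fewer than $2h$ of them, which proves the claim.

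Suppose $D_n$ is mostly in $B^v$ for all large $n$. Apply the claim to one sufficiently large $n$, obtaining $v'$. By $(\dagger)$ and Lemma \ref{l:ranks}(1), all later $D_n$ are also mostly in $B^{v'}$. Moreover $v'\in T'$, since $B^{v'}$ meets $N_{T'}$. So there is a branch $(x',\alpha')$ of $T'$ such that, for each node $v'$ on it, $D_n$ is mostly in $B^{v'}$ for all large $n$.

Suppose $x\res k\ne x'\res k$, and let $v'$ be the node of depth $k$ on this branch. Choose a large $m$ with $x\res k\subseteq u_m\subseteq x$, and let $n=d_m$. We may assume that $D_n$ is mostly in $B^{v'}$, and that $f(D_0)$ meets no $B_v$ of depth greater than $d_m$. We have $w(v_n)=w(v_{n+1})=g_m$. On the other hand, every extension of $v'$ of depth less than $d_{m+1}$ has weight at most $t_m$, as does its parent. Iterating the claim, we find a chain of nodes $v$, running from $v'$ to depth $d_{m+1}$, such that $D_n$ is mostly in each $B^v$.

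The set $S_{0,n+1}$ has fewer than $d_{m+1}-d_m$ elements. So some $v$ in this chain, of depth greater than $d_m$, has $B_v$ disjoint from $f(S_{0,n+1})$. By Lemma \ref{l:ranks}(2), $B^v$ induces a cut of $f(S_{0,n+1})$ of rank at most $c_0$. But $D_n$ is mostly in $B^v$, and $f(D_0)$ is disjoint from $B^v$. This contradicts $(\dagger)$, so $x'=x$.
\end{proof}

\begin{theorem}\label{thm:complete}
If $\A$ is not monadically NIP, then embeddability on $\Mod(\A)$ is a complete analytic quasi-order.
\end{theorem}
\begin{proof}
Embeddability is analytic. It suffices to reduce to it an arbitrary analytic quasi-order $\sqsubseteq$ on $2^\omega$. Take $\mathcal S$ from Fact \ref{f:LR}, and following \cite{LR}, let $T_x=\{(u,s):(u,x\res|u|,s)\in\mathcal S\}$. Since $(x,0^\omega)$ is a branch of $T_x$, the structure $N_{T_x}$ has age $\A$. Enumerating it in the order inherited from a fixed enumeration of $N^*$ gives a Borel map from $2^\omega$ to $\Mod(\A)$.

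Suppose $x\sqsubseteq y$, witnessed by $\alpha$. The map $(u,s)\mapsto(u,s+\alpha\res|s|)$ sends $T_x$ into $T_y$, and it preserves parents, depths, weights, and $\prec$. It therefore induces an increasing map on indices, and so an embedding of $N_{T_x}$ into $N_{T_y}$ over $P$. Conversely, if $N_{T_x}$ embeds in $N_{T_y}$, then $T_y$ has a branch $(x,\alpha')$ by Proposition \ref{p:decode}. Hence $x\sqsubseteq y$.
\end{proof}

\section{Decomposing monadically NIP structures}\label{sec:cuts}

\noindent\textbf{Throughout this section, $M$ is countably infinite, $\omega$-categorical, and monadically NIP, and $\C\succ M$. Unless otherwise stated, cuts are cuts of $M$.}

\subsection{Cuts from indiscernibles}\label{sub:ind}

In this subsection types and indiscernibility are first-order, although rank keeps its meaning. Let $I=(c_t:t\in\R)$ be a non-constant indiscernible sequence of single elements. Say that $a$ \emph{breaks} $I$ if $I$ is not indiscernible over $a$.

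Suppose $a$ breaks $I$. By dp-minimality, for each $s$ one of $I_{<s}$ and $I_{>s}$ is indiscernible over $a$. Taking a supremum, we find $t$ such that both $I_{<t}$ and $I_{>t}$ are. By triviality, each of these is then indiscernible over $a$ together with the rest of $I$. Thus the type over $a$ of a tuple from $I$ depends only on the order type of its indices over $t$. We then say that $a$ breaks $I$ \emph{at $t$}.

\begin{lemma}\label{l:closed}
The set of elements that break $I$ at a given $t$ is type-definable over $I$.
\end{lemma}
\begin{proof}
We may assume $t=0$. The condition on order types is closed. So if the lemma fails, the types of elements $e$ breaking $I$ at $0$ converge, along some ultrafilter, to the type of an element that does not break $I$. For $j=1,2,3$, let $\sigma_j$ be an automorphism shifting $I$ by $10j$. Put
\[\bar c_j=(c_{10j-1},c_{10j},c_{10j+1}),\qquad\bar c_j'=(c_{10j-101},c_{10j-100},c_{10j-99}).\]
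Let $\bar z$ realize the limit of $\tp(\sigma_1e,\sigma_2e,\sigma_3e/I)$. No coordinate of $\bar z$ breaks $I$, so triviality gives
\[\tp(\bar c_1\bar c_2\bar c_3\bar z)=\tp(\bar c_1'\bar c_2'\bar c_3'\bar z).\]
By $\omega$-categoricity this equality is expressed by a formula. Hence it also holds for some $\bar z=(z_1,z_2,z_3)$ in which $z_j$ breaks $I$ at $10j$. Fix such a $\bar z$, and an automorphism $\tau$ that fixes $\bar z$ and sends each $\bar c_j$ to $\bar c_j'$.

Let $A^-\subseteq(-\infty,0)$ and $A^+\subseteq(40,\infty)$ be infinite. The three entries of $\bar c_j$ do not all have the same type over $z_jI_{A^-}I_{A^+}$. Otherwise we could move any increasing tuple across $10j$ one entry at a time, and $z_j$ would not break $I$. Therefore the entries of $\bar c'_j$ do not all have the same type over $z_j\tau(I_{A^-})\tau(I_{A^+})$.

Let $J_j=(10j-102,10j-98)$. Any one element breaks at most one of the three sequences $I_{J_j}$. By the pigeonhole principle, we can choose $A^-$, $A^+$, and $j$ so that no element of $\tau(I_{A^-})\cup\tau(I_{A^+})$ breaks $I_{J_j}$. Neither does $z_j$. This contradicts triviality.
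\end{proof}

\begin{lemma}\label{l:finrank}
Let $V\prec\C$ be a small model containing $I$. The set $U$ of elements of $V$ that break $I$ has finite rank in $V$.
\end{lemma}
\begin{proof}
By triviality, $I$ is indiscernible over $B=V\bs U$. Suppose infinitely many short tuples from $U$ are pairwise inequivalent over $B$. Move each of them by an automorphism over $B$ that induces an increasing permutation of $I$, so that its coordinates break $I$ at points of $\{1,\dots,r\}$. We may then assume that the tuples have the same length, and that the $p$th coordinate always breaks $I$ at $t_p$. By Lemma \ref{l:closed}, this condition is a partial type $\pi(\bar x)$ over $I$.

Since the language is finite, there are an atomic $\phi(\bar x,\bar y)$ and tuples $(\bar b_n:n\in\omega)$ from $B$ such that the formulas $\phi(\bar x,\bar b_n)$ define pairwise distinct subsets of $\pi(\C)$. Extract from these tuples a sequence $(\bar b'_q:q\in\Q)$ indiscernible over $I$. It is mutually indiscernible with $I$. By compactness, some $\bar u\models\pi$ satisfies exactly one of $\phi(\bar u,\bar b_0')$ and $\phi(\bar u,\bar b_1')$. By triviality, some coordinate of $\bar u$ breaks the new sequence. That coordinate also breaks $I$, contradicting dp-minimality.
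\end{proof}

\begin{lemma}\label{l:bal}
There is $n_0$ such that for each $W\subseteq M$ of size $n_0$, some cut $U$ has more than $r\rho(U)$ points of $W$ on each side.
\end{lemma}
\begin{proof}
Suppose there are counterexamples of every size. By Ramsey's theorem, compactness, and $\omega$-categoricity, there is a non-constant indiscernible sequence $I+I'$ of order type $\R+\omega$, each finite part of which has the type of a tuple from some counterexample. Apply Lemma \ref{l:finrank} to a model $V$ containing $I+I'$. The resulting cut has some finite rank $k$, contains $I$, and misses $I'$. Let $\bar c$ consist of $rk+1$ elements from each of $I$ and $I'$, and let $\bar c'$ be a tuple of the same type from a counterexample. As $V$ is $\omega$-saturated, some elementary embedding of $M$ into $V$ sends $\bar c'$ to $\bar c$. Pulling back the cut gives a contradiction.
\end{proof}

\subsection{Clean cuts}

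Let $L,R\subseteq M$ be disjoint, finite, and non-empty. A cut $U$ with $L\subseteq U\subseteq M\bs R$ is \emph{$(L,R)$-clean} if $L$ represents $U$ and $R$ represents $M\bs U$. Let $\rho(L,R)$ be the rank of $L$ in the structure $L\cup R$. Counting classes gives
\begin{equation}\label{e:clean}
\begin{gathered}
\rho(U)\ge\rho(L,R)\quad\text{whenever }L\subseteq U\subseteq M\bs R,\\
\text{with equality if and only if $U$ is $(L,R)$-clean.}
\end{gathered}
\end{equation}
Each statement below has a dual, in which $U$ is exchanged with $M\bs U$ and $L$ with $R$. The next lemma takes the place of submodularity, which we do not have for $\rho$.

\begin{lemma}\label{l:uncross}
Let $U$ be $(L,R)$-clean, and let $Y\subseteq M\bs R$.
\begin{enumerate}
\item Each short tuple from $M\bs(Y\cap U)$ is equivalent over $Y\cap U$ to one from $M\bs Y$.
\item $\rho(Y\cap U)\le\rho(Y)$. If the two are equal and finite, then $Y\cup U$ is $(L,R)$-clean.
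\end{enumerate}
\end{lemma}
\begin{proof}
For (1), replace the part of the tuple outside $U$ by a tuple from $R$.

Part (2) is clear if $Y\cap U=\emptyset$, so assume otherwise. By (1), $\iota(M\bs(Y\cap U))\le\iota(M\bs Y)$. Also by (1), tuples from $Y\cap U$ that are equivalent over $M\bs Y$ are equivalent over $M\bs(Y\cap U)$. So $\iota(Y\cap U)\le\iota(Y)$, and equality implies that $Y\cap U$ represents $Y$.

Suppose equality holds. Given a short tuple from $Y\cup U$, first replace its part in $Y$ by a tuple from $Y\cap U$, and then replace the whole by a tuple from $L$. This shows that $L$ represents $Y\cup U$. A short tuple from outside $Y\cup U$ is equivalent to a tuple from $R$ over $U$, hence over $L$, and hence over $Y\cup U$.
\end{proof}

\begin{lemma}\label{l:chain}
For each $k$ there is $n_1$ with the following property. Let $X_1\subseteq\dots\subseteq X_{n_1}$ be non-empty proper subsets of $M$ of rank at most $k$. Let $L_i$ and $R_i$ represent $X_i$ and $M\bs X_i$, and have size at most $rk$. Then for some $i<j$ there is an $(L_i,R_j)$-clean $U$ with $X_i\subseteq U\subseteq X_j$.
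\end{lemma}
\begin{proof}
By compactness, if $M$ has no $(L,R)$-clean cut, then some finite substructure $Z\supseteq L\cup R$ has none. By $\omega$-categoricity there are finitely many orbits of pairs $(L,R)$ with $|L|,|R|\le rk$. So for such pairs we may take $|Z|\le s$, for a fixed $s$.

Color $i<j$ by two numbers: the number of $\equiv_{X_i}$-classes of short tuples from $M\bs X_j$, and the number of $\equiv_{M\bs X_j}$-classes of short tuples from $X_i$. If $n_1$ is large, there is a monochromatic subchain, which we relabel $X_0\subseteq\dots\subseteq X_n$ with $n=2s+2$. Let $L=L_0$ and $R=R_n$, and suppose $0<i<n$. Then each short tuple from $M\bs X_{i+1}$ is equivalent over $X_i$ to one from $M\bs X_n$, and so to one from $R$. Dually, each short tuple from $X_{i-1}$ is equivalent over $M\bs X_i$ to one from $L$.

Any $Z\supseteq L\cup R$ of size at most $s$ misses $X_{i+1}\bs X_{i-1}$ for some $i$, and then $Z\cap X_i$ is an $(L,R)$-clean cut of $Z$. Hence $M$ has an $(L,R)$-clean cut $U$.

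By Lemma \ref{l:uncross}(1), $R$ represents $M\bs(U\cap X_n)$. Each short tuple from $U\cap X_n$ is equivalent over $R$ to one from $L$, so $L$ represents $U\cap X_n$. Thus $U\cap X_n$ is $(L,R)$-clean. Dually, so is $(U\cap X_n)\cup X_0$.
\end{proof}

\subsection{Tree decompositions}

Let $V\subseteq M$ be finite, with $|V|\ge2$. A \emph{decomposition} of $V$ is a finite tree with all degrees $1$ or $3$, whose leaves are labelled by disjoint, possibly empty, sets. These sets must cover $M$, and each may contain at most one point of $V$. Each edge displays a cut of $M$, whose rank is the \emph{rank} of the edge. The next proof follows the usual passage from balanced separations to bounded width, as in \cite{OS}.

\begin{lemma}\label{l:width}
There is $k_0$ such that every $V$ has a decomposition with all ranks at most $k_0$.
\end{lemma}
\begin{proof}
Starting from $X=M$, we repeatedly split in two any set $X$ containing at least two points of $V$. We maintain a set $W$ of size at most $n_0$ that represents $M\bs X$. Such sets $X$ have bounded rank, as do singletons.

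If $|W|<n_0$, split off a point $v\in X\cap V$, and use $W\cup\{v\}$ for $X\bs\{v\}$.

If $|W|=n_0$, take $U$ from Lemma \ref{l:bal}, and split $X$ into $X\cap U$ and $X\bs U$. Let $R$ represent $M\bs U$, with $|R|\le r\rho(U)$. Given a short tuple from outside $X\cap U$, replace its part outside $X$ by a tuple from $W$. Then replace the part of the result outside $U$ by a tuple from $R$. This shows that $(W\cap U)\cup R$ represents $M\bs(X\cap U)$, and this set has size less than $n_0$. The set $X\bs U$ is treated symmetrically.

Any two consecutive steps reduce $|X\cap V|$, so the process ends. Attaching an empty leaf to the root gives the decomposition.
\end{proof}

We now adapt the proof by Geelen, Gerards, and Whittle \cite{GGW} of the existence of linked decompositions, a notion due to Thomas \cite{Thomas}. For a decomposition $T$, let $T_j$ be the forest formed by the edges of rank at least $j$, and let it have $e_j$ edges and $\kappa_j$ components. Call $T$ \emph{optimal} if it lexicographically minimizes $(e_{k_0},-\kappa_{k_0},\dots,e_1,-\kappa_1)$ among the decompositions of $V$ with ranks at most $k_0$. Optimal decompositions exist, since $\kappa_j\le e_j$.

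\begin{lemma}\label{l:lean}
Let $e,e'$ be distinct edges of an optimal $T$. Let $X$ be the side of $e$ away from $e'$, and let $X'$ be the side of $e'$ toward $e$. Suppose every edge on the path from $e$ to $e'$, inclusive, has rank at least $k$. If $L\subseteq X$, $R\subseteq M\bs X'$, and $U$ is $(L,R)$-clean with $X\subseteq U\subseteq X'$, then $\rho(U)\ge k$.
\end{lemma}
\begin{proof}
Suppose $p=\rho(U)<k$. Consider the edges off the path that are not beyond $e$ or $e'$. Each displays a subset of $X'\bs X$, which we call a \emph{side set}. Among the $(L,R)$-clean cuts between $X$ and $X'$, all of which have rank $p$, choose $U$ to split as few side sets as possible.

Let $T^+$ be a copy of the component of $T-e'$ containing $e$, with its labels intersected with $U$. Let $T^-$ be a copy of the component of $T-e$ containing $e'$, with its labels intersected with $M\bs U$. Join their two vertices of degree $2$ by a new edge. This gives a decomposition $\hat T$ in which the new edge has rank $p$.

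\begin{claim}
No copy of an edge has greater rank than the original. If an edge has two copies and one of them has the rank of the original, then the other has rank at most $p$.
\end{claim}
The edges $e$ and $e'$, and the edges beyond them, have one copy, which displays the same cut. An interior edge of the path displays some $Y$ with $X\subseteq Y\subseteq X'$, and its copies display $Y\cap U$ and $Y\cup U$. For such an edge the claim follows from Lemma \ref{l:uncross} and its dual.

A side set $Y$ gives $Y\cap U$ and $Y\bs U$, and both have rank at most $\rho(Y)$. If one has rank $\rho(Y)$, then $Y\cup U$ or $U\bs Y$ is clean. Side sets are nested or disjoint, so if $U$ split $Y$, this clean cut would split fewer side sets than $U$ does. Hence the two copies display $Y$ and $\emptyset$. This proves the claim.

We show by downward induction on $j$, from $k_0$ to $p+1$, that $T$ and $\hat T$ have the same $e_j$ and $\kappa_j$, and that each edge of rank $j$ has a copy of rank $j$. By the claim and the inductive hypothesis, each edge of $T$ has at most one copy in $\hat T_j$, and it has none unless it lies in $T_j$. By optimality, each edge of $T_j$ has exactly one. Adjacent edges of $\hat T_j$ are copies of adjacent edges, so $\hat T_j$ has at least as many components as $T_j$. By optimality it has equally many. This completes the induction, and shows that each component of $T_j$ is copied into a single component of $\hat T_j$.

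But $e$ and $e'$ lie in one component of $T_{p+1}$, while their copies are separated by the new edge.
\end{proof}

In rooted trees we put the root at the bottom, and ``above'' includes equality. Condition (3) below is designed to match Friedman's gap condition \cite{Sim}, which is also used in \cite{DL}.

\begin{proposition}\label{p:tree}
There are an integer $\ell_0$ and a finite set $\Gamma$ with the following property. Every finite subset of $M$ is contained in the set of leaves of a finite rooted binary tree whose leaves are elements of $M$. Each node $v$ has a \emph{level} in $\{0,\dots,\ell_0\}$, and a function $\chi_v$ from short tuples of leaves above $v$ to $\Gamma$, and these satisfy the following.
\begin{enumerate}
\item The nodes of level $0$ are the root and the leaves. The color $\chi_v(\bar a)$ records the length of $\bar a$. It is just this length if $v$ is a leaf, and it is the type of $\bar a$ if $v$ is the root.
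\item Suppose $w$ is above $v$. Then $\chi_v(\bar a)$ is unchanged if the part of $\bar a$ above $w$ is replaced by a tuple above $w$ with the same value of $\chi_w$.
\item Suppose $w$ is above $v$, they have the same positive level, and no node between them has smaller level. Then $\chi_v$ extends $\chi_w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take an optimal decomposition of $V$, and root it at an edge displaying a non-trivial cut. Discarding empty sets and repetitions, we obtain a binary tree of subsets of $M$ with root $M$. Choose a point from each leaf, taking its point of $V$ if it has one. These points will be the leaves of our tree. Call the nodes other than the root and the leaves \emph{inner}.

Call inner nodes $X\subseteq X'$ \emph{parallel} if $X$ represents $X'$ and $M\bs X'$ represents $M\bs X$. Let $L$ and $R$ be finite sets representing $X$ and $M\bs X'$. Then $X$ and $X'$ are parallel exactly when both are $(L,R)$-clean. If they have the same rank $k$, then by \eqref{e:clean} this means that $\rho(L,R)=k$. In that case every node of rank $k$ between them is parallel to both.

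For an inner $X$ of rank $k$, let $j(X)$ be the greatest length of a chain $X=X_1\subseteq\dots\subseteq X_j$ of pairwise non-parallel inner nodes of rank $k$, such that all nodes between $X_1$ and $X_j$ have rank at least $k$. Lemmas \ref{l:chain} and \ref{l:lean} show that $j(X)<n_1$, where $n_1$ is chosen for $k_0$. The level of $X$ is the pair $(k,j(X))$. We order these pairs lexicographically and number them from $1$ to $\ell_0$.

Call inner nodes $X\subseteq X'$ \emph{linked} if they have the same level and no node between them has smaller level. Linked nodes are parallel. Otherwise we could prefix $X$ to a longest chain for $X'$, giving $j(X)>j(X')$.

Let $X^*$ be the largest set linked to $X$. Linked nodes have the same $X^*$. Number the $\equiv_{M\bs X^*}$-classes of short tuples from $X^*$, and let $\chi_X(\bar a)$ consist of the length of $\bar a$ and the number of its class. This gives (3). Since $X$ is parallel to $X^*$, two tuples from $X$ have the same color exactly when they are equivalent over $M\bs X$. Define $\chi$ at the root and the leaves as (1) requires. Then (2) follows.
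\end{proof}

\section{The $\omega$-categorical case}\label{sec:cat}

\subsection{The monadically NIP case}

We use the following terminology from \cite{Kriz} and \cite{McK}. A \emph{bad array} in a quasi-order $Q$ is a locally constant map $f\colon[A]^\omega\to Q$, for some infinite $A\subseteq\omega$, such that $f(X)\not\le f(X\bs\{\min X\})$ for all $X$. A bqo is a quasi-order with no bad array.

Let $\K$ be a category whose objects have underlying sets and whose morphisms are injections. Its $Q$-labelled objects are quasi-ordered by the existence of a morphism that weakly increases labels. We call $\K$ \emph{well-behaved} if for every $Q$ and every bad array $f$ of $Q$-labelled objects, there is a bad array $g$ in $Q$, on a smaller domain, such that each $g(X)$ is a label occurring in $f(X)$. In particular, the objects labelled by a bqo then form a bqo.

By the Galvin--Prikry theorem, a category of finite objects with finitely many isomorphism types is well-behaved. The same theorem shows that being well-behaved survives finite unions, adding finitely many colors that morphisms must preserve, and forgetting the points of one color. It also survives adding morphisms. A \emph{$\K$-sum of $\K'$-objects} is obtained by replacing each point of a $\K$-object with a $\K'$-object, with the evident morphisms. If $\K$ and $\K'$ are well-behaved, then so are these sums, by two applications of the definition.

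A \emph{$\K$-tree} is a countable order-theoretic tree with a root and meets, subject to two conditions. Whenever $u<y$, some immediate successor of $u$ is below $y$; and the immediate successors of each non-leaf form a $\K$-object. A \emph{morphism} of $\K$-trees is a map $g$ such that, for each non-leaf $u$, there is a $\K$-morphism $\theta_u$ from the immediate successors of $u$ to those of $g(u)$, with $g(y)\ge\theta_u(x)$ whenever $y\ge x$. Such a map is injective and preserves meets.

\begin{fact}[K\v r\'i\v z \cite{Kriz}; see also \cite{McK}]\label{f:kriz}
The countable linear orders are well-behaved. If $\K$ is well-behaved, then so are the $\K$-trees of height at most $\omega$.
\end{fact}

McKay \cite{McK} extends this to order-theoretic trees. We include a short proof of the case we need.

\begin{lemma}\label{l:trees}
Let $\K$ be well-behaved. Consider the $\K$-trees in which each node is below a leaf, with morphisms sending leaves to leaves, and with the leaves as underlying set. This category is well-behaved.
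\end{lemma}
\begin{proof}
Enumerate the leaves. The \emph{spine} starting at a node $x$ is the interval $[x,z]$, where $z$ is the first leaf above $x$. Start a spine at the root. Recursively, start a spine at each immediate successor of a spine node that is not itself on that spine. Along the way to a given leaf, the numbers of the endpoints increase and are bounded by the number of that leaf. So every node lies on a spine reached after finitely many steps.

View a spine $[x,z]$ as the sum, over the linear order $[x,z)$, of the $\K$-objects of immediate successors, with the successor on the spine marked in each. These sums form a well-behaved category $\K'$. Attach a dummy leaf at each marked point, and at each unmarked point attach the spine that starts there. We obtain a $\K'$-tree of height at most $\omega$. Give each spine the label of its endpoint, and give the dummies a new label incomparable with the others.

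A morphism between two such labelled $\K'$-trees maps spines to spines. Define $g$ on each $[x,z)$ by the accompanying order embedding, and send $z$ to the endpoint of the image spine. Since marks are preserved, $g$ is a morphism of the original labelled $\K$-trees. Now apply Fact \ref{f:kriz}.
\end{proof}

\begin{theorem}\label{thm:bqo}
Let $M$ be countable, $\omega$-categorical, and monadically NIP, and let $Q$ be a bqo. Then the $Q$-labelled substructures of $M$ form a bqo under embeddability.
\end{theorem}
\begin{proof}
We may assume $M$ is infinite. Apply Proposition \ref{p:tree} to an exhaustion of $M$ by finite sets, and take a non-principal ultraproduct. Let $\T$ be a countable elementary substructure whose leaves include $M$. Properties (1)--(3) of the proposition hold in $\T$, and the root colors make the leaves into an extension of $M$. Also, each node is below a leaf, and each non-empty definable subset of an interval has a least and a greatest element.

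For a non-leaf $v$, let $F_\ell(v)$ be the set of minimal nodes of level at most $\ell$ strictly above $v$. Each leaf above $v$ is above exactly one member of $F_\ell(v)$. Let $\K_\ell$ be the category of the pairs $(v,F_\ell(v))$, with underlying set $F_\ell(v)$. A morphism is an injection $g\colon F_\ell(v)\to F_\ell(v')$ satisfying the following.
\begin{enumerate}
\item[(i)] For each $w$, the nodes $w$ and $g(w)$ have the same level, and $\chi_w$ and $\chi_{g(w)}$ have the same range.
\item[(ii)] Let $\bar a$ and $\bar a'$ be short tuples of leaves above $v$ and $v'$, of the same length. Suppose that for each $w\in F_\ell(v)$, the part of $\bar a$ above $w$ and the part of $\bar a'$ above $g(w)$ occupy the same positions and, if non-empty, have the same color at $w$ and $g(w)$. Then $\chi_v(\bar a)=\chi_{v'}(\bar a')$.
\end{enumerate}
Identities are morphisms by Proposition \ref{p:tree}(2), and (i) ensures that morphisms compose.

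We show by downward induction on $\ell$ that $\K_\ell$ is well-behaved. The objects of $\K_{\ell_0}$ have two points and finitely many isomorphism types. So suppose $\ell\ge1$ and $\K_\ell$ is well-behaved.

First consider the objects $(v,F_{\ell-1}(v))$ with $v$ of level $\ell$. Let $\T_v$ consist of $F_{\ell-1}(v)$, together with the nodes $u\ge v$ of level $\ell$ such that all nodes in $[v,u]$ have level at least $\ell$. This is a $\K_\ell$-tree: its leaves are the members of $F_{\ell-1}(v)$, and the immediate successors of a non-leaf $u$ are the members of $F_\ell(u)$. Each node other than $v$ has a parent in $\T_v$. By Proposition \ref{p:tree}(3), $\chi_v$ extends $\chi_u$ for each non-leaf $u$ of $\T_v$.

\begin{claim}
A morphism $g\colon\T_v\to\T_{v'}$ sending leaves to leaves restricts to a morphism of $\K_{\ell-1}$.
\end{claim}
If $w$ is a leaf with parent $u$, then $\theta_u(w)$ has the same level as $w$. It is therefore a leaf, and equals $g(w)$. This gives (i).

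We prove (ii) by induction on the number of leaves of $\T_v$ lying below entries of $\bar a$. Let $u$ be their meet, or their parent if there is just one. Let $x$ be an immediate successor of $u$, and suppose the part $\bar a_x$ of $\bar a$ above $x$ is non-empty. The corresponding part $\bar a_x'$ of $\bar a'$ is the part above $x'=\theta_u(x)$. If $x$ is a leaf of $\T_v$, then $\chi_x(\bar a_x)=\chi_{x'}(\bar a'_x)$ by hypothesis. Otherwise $x'$ is not a leaf either, and induction gives
\[\chi_x(\bar a_x)=\chi_v(\bar a_x)=\chi_{v'}(\bar a_x')=\chi_{x'}(\bar a_x').\]
Since $\theta_u$ is a morphism, $\chi_v(\bar a)=\chi_u(\bar a)=\chi_{g(u)}(\bar a')=\chi_{v'}(\bar a')$. This proves the claim.

By Lemma \ref{l:trees}, the objects just considered are well-behaved. For arbitrary $v$, the set $F_{\ell-1}(v)$ is obtained from $F_\ell(v)$ by replacing each $x$ of level $\ell$ with $F_{\ell-1}(x)$, and keeping the other points. Morphisms of these sums are morphisms of $\K_{\ell-1}$. This completes the induction.

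When $v$ is the root, $F_0(v)$ is the set of all leaves, and its morphisms to itself are embeddings of structures. Encode a $Q$-labelled substructure of $M$ by giving all other leaves a new least label. The theorem follows, as $Q$ remains a bqo when this label is added.
\end{proof}

\subsection{The monadically stable case}

We use Lachlan's classification \cite{Lac}, in the following form, which is immediate from the main theorem of \cite{Bod}.

\begin{fact}\label{f:lach}
If $M$ is countable, $\omega$-categorical, and monadically stable, then $\Aut(M)$ contains a permutation group $H$ that is built from the trivial group on one point by finitely many direct products (acting on disjoint unions) and wreath products with $\mathrm{Sym}(\omega)$.
\end{fact}

Thus $M$ is the set of leaves of a tree of finite height on which $H$ acts oligomorphically. Each non-leaf is either a \emph{product node}, with finitely many children, or a \emph{wreath node}, with children numbered by $\omega$.

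\begin{lemma}\label{l:count}
If $M$ is as in Fact \ref{f:lach}, then it has countably many substructures up to bi-embeddability.
\end{lemma}
\begin{proof}
Following the construction of $H$, we define a quasi-order on subsets that implies embeddability, and show that it is a bqo with countably many classes. For a single point use inclusion, and for a product use the product order. For a wreath product, a subset is a sequence $(q_i)_{i\in\omega}$ from the previous quasi-order $Q$. Put $(q_i)\le(q_i')$ if $q_i\le q'_{\pi(i)}$ for all $i$, for some injection $\pi$. This is a bqo by \cite{NW}. In each case a comparison yields an injection that agrees with an element of $H$ on each finite set, and so is an embedding.

Given $(q_i)$, let $J$ be the set of elements of $Q$ that lie below $q_i$ for infinitely many $i$. Since $Q$ is a well-quasi-order, only finitely many $q_i$ lie outside $J$. A greedy matching shows that the class of $(q_i)$ is determined by $J$ and the classes of these finitely many terms, counted with multiplicity. Finally, $J$ is determined by the finitely many minimal classes of its complement. So there are countably many classes.
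\end{proof}

\begin{lemma}\label{l:inf}
If $M$ is as in Fact \ref{f:lach} and is not cellular, and $\A$ is its age, then $b(\A)$ is infinite.
\end{lemma}
\begin{proof}
As in \cite{sib}, let $\Supp_k(N)$ be the set of $k$-types over $N$ that support an infinite array. For countable $N$, these are the limits of sequences of pairwise disjoint $k$-tuples from $N$. Such a type extends to one of the same kind over any countable extension of $N$. So $|\Supp_k(N)|$ is invariant under bi-embeddability.

An $\omega$-categorical mutually algebraic structure is cellular \cite{cma}, so $M$ is not mutually algebraic. Hence $\Supp_k(M')$ is infinite for some $k$ and some countable $M'\equiv M$, by \cite[Theorem 6.1]{LT} (see \cite[\S2]{sib}). Thus $\Supp_k(M)$ is infinite.

Given $N\subseteq M$, call a node \emph{active} if infinitely many of its children lie below points of $N$. Call $N$ \emph{slim} if it has finitely many active nodes. Finite unions of slim sets are slim. There is a slim set $N_0$ of age $\A$: keep a leaf if, on the path from the root to it, the child number taken at each wreath node is at most the number taken at the first wreath node.

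Any sequence of pairwise disjoint $k$-tuples has a subsequence whose $q$th coordinates, for each $q$, lie above pairwise distinct children of one node $v_q$. The union of this subsequence is slim.

We claim that $\Supp_k(N)$ is finite when $N$ is slim. Take a convergent sequence from $N$ of the form just described, so that each $v_q$ is active. We may assume that its terms lie in one orbit $O$ of the pointwise stabilizer of the active nodes. Given a finite $F\subseteq N$, the children of the $v_q$ used by late terms have no point of $F$ and no active node above them. Any two tuples in $O$ with this property are conjugate over $F$ under $H$, by an element that moves only children of the $v_q$ of this kind. So the limit is determined by $O$ and the $v_q$, proving the claim.

Now take any $n$ distinct types in $\Supp_k(M)$. Add to $N_0$ a slim sequence converging to each of them, and finitely many parameters that distinguish them. The result $N$ is slim and has age $\A$, and $n\le|\Supp_k(N)|<\aleph_0$. So the invariant takes infinitely many values.
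\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:lower}
If $\A$ is not monadically NIP, then $b(\A)=\cont$. If $\A$ is not monadically stable, then $b(\A)\ge\aleph_1$.
\end{theorem}
\begin{proof}
In the first case, equality on $2^\omega$ reduces to bi-embeddability by Theorem \ref{thm:complete}. For the second statement we may therefore assume that $\A$ is monadically NIP. Then Fact \ref{f:ex}(2) and Proposition \ref{p:unst} apply.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A$ be the age of a countably infinite $\omega$-categorical structure $M$ in a finite relational language. Then
\[b(\A)=\begin{cases}
1&\text{if $M$ is cellular},\\
\aleph_0&\text{if $M$ is monadically stable but not cellular},\\
\aleph_1&\text{if $M$ is monadically NIP but not monadically stable},\\
\cont&\text{if $M$ is not monadically NIP}.
\end{cases}\]
Embeddability on $\Mod(\A)$ is a bqo in the first three cases, and is a complete analytic quasi-order in the last.
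\end{theorem}
\begin{proof}
Every member of $\Mod(\A)$ embeds in $M$. So the last sentence follows from Theorems \ref{thm:bqo} and \ref{thm:complete}, and the fourth case follows from Theorem \ref{thm:lower}.

If $M$ is cellular, then each member of $\Mod(\A)$ is cellular, hence $\omega$-categorical, and hence embeds all the others. The second case is given by Lemmas \ref{l:count} and \ref{l:inf}.

In the third case, $b(\A)\ge\aleph_1$ by Theorem \ref{thm:lower}. Suppose $b(\A)>\aleph_1$. By Burgess's theorem on analytic equivalence relations \cite{Bur}, there is a copy of $2^\omega$ in $\Mod(\A)$ whose members are pairwise not bi-embeddable. Color each pair $x<_{\rm lex}y$ according to whether $x$ embeds in $y$, $y$ embeds in $x$, or neither. The color classes have the Baire property, so Galvin's theorem \cite[19.7]{Kec} gives a perfect homogeneous set. This set contains an infinite antichain or an infinite strictly descending chain, which is impossible in a bqo.
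\end{proof}

\section{Open questions}

By Theorem \ref{thm:A}, what remains of the classification problem lies among the monadically NIP ages. There, the number of classes is not determined by the dividing lines used here. The ages of an infinite path and of all forests are both monadically stable, and they have $\aleph_0$ and $\cont$ classes respectively. Two consequences of Theorem \ref{thm:B} might nevertheless hold in general.

\begin{question}
For an arbitrary age $\A$ in a finite relational language, must $\Mod(\A)$ either be well-quasi-ordered by embeddability or contain a perfect antichain?
\end{question}

\begin{question}
Does every monadically stable age have either countably many or perfectly many bi-embeddability classes?
\end{question}

A positive answer to the second question, together with Theorem \ref{thm:A}, would show that among the ages without a perfect set of classes, stability is exactly what separates the countable case from $\aleph_1$.

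\end{document}
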